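\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\iden}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Einstein-Weyl spaces with two Toda structures]
{A direct classification of Einstein-Weyl spaces with two Toda structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I give a short proof of Calderbank's theorem that three classes of three
dimensional Einstein-Weyl spaces coincide locally: those with two inequivalent
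descriptions by the $\mathrm{SU}(\infty)$ Toda equation, those with an axial
symmetry, and those built by Ward from axially symmetric harmonic functions.
On the orbit surface of the symmetry, one component of the Einstein-Weyl
equation provides a hyperbolic metric, and the other becomes linear on taking
a square root. This gives Ward's formula and one Toda structure. A half-turn
of the hyperbolic plane gives a second.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{Cal}, Calderbank determined the Einstein-Weyl spaces which can be put
in more than one way into the \emph{Toda form}
\begin{equation}\label{toda}
g=e^u(dx^2+dy^2)+dz^2,\qquad \omega=-u_z\,dz.
\end{equation}
Here $g$ represents the conformal structure, the Weyl connection $D$ satisfies
$Dg=-2\omega\otimes g$, and the Einstein-Weyl condition is the Toda equation
$u_{xx}+u_{yy}+(e^u)_{zz}=0$~\cite{Tod,Ward}. Two Toda forms of the same space
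are \emph{equivalent} if they have the same $z$-lines. He proved that,
locally, there are two inequivalent Toda forms exactly when there is an
``axial symmetry'' \cite[Theorem 3.2]{Cal}, and that a space with such a
symmetry, unless it is flat and the symmetry a translation, is one of
\emph{Ward's spaces} \cite[Theorem 4.1]{Cal}:
\begin{equation}\label{ward}\begin{split}
g&=(V_\rho^2+V_\eta^2)(d\rho^2+d\eta^2)+d\psi^2\\
\omega&=\frac{(V_\rho^2-V_\eta^2)\,d\rho+2V_\rho V_\eta\,d\eta}
{\rho(V_\rho^2+V_\eta^2)},
\end{split}\end{equation}
where $\rho>0$, and $V(\rho,\eta)$ satisfies $dV\neq0$ and
$(\rho V_\rho)_\rho+\rho V_{\eta\eta}=0$.

The proof in~\cite{Cal} has two substantial steps. A curvature calculation
shows that an axial symmetry determines a flat connection whose parallel
sections give Toda forms. One of these is then lifted to a hyperK\"ahler
$4$-manifold, using LeBrun's monopole~\cite{LeBrun} and the Jones-Tod
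correspondence~\cite{JT}; this is put into Gibbons-Hawking form~\cite{GH}, and
the original space is recognised as one of Ward's quotients. The later
account~\cite{CP} quotes the result, and I know of no other proof.

In this paper I reverse the order of the two theorems, which makes both steps
unnecessary. Section~\ref{sym} contains the easy passage from two Toda forms
to a symmetry. In section~\ref{hyp}, I solve the Einstein-Weyl equation
directly on the orbit surface and arrive at~\eqref{ward}
(Theorem~\ref{class}). The solution works in \emph{every} half-plane
coordinate of a certain hyperbolic metric, so in section~\ref{two} a second
Toda form is obtained just by changing this coordinate (Theorem~\ref{equiv}
and Corollary~\ref{main}). The argument also accounts for the exceptional
orbits on which Ward's coordinates degenerate, and section~\ref{ex} shows that
these occur. The dimension bound and the obstructions in~\cite{Cal} are
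separate results, which I neither use nor reprove.

Several ingredients are known. The linear equation~\eqref{lin} and the cross
product in Proposition~\ref{cross} are Calderbank's. The reduced
equation~\eqref{surf} is a quasi-Einstein equation studied by Colling and
Dunajski~\cite{CD}, who found the metric of constant negative curvature used
below, and reduced the remaining problem to a nonlinear equation for one
function. The linear equation~\eqref{joyce} is Joyce's~\cite{Joyce}, and
Proposition~\ref{hodo} is Ward's hodograph transformation~\cite{Ward}. That
each half-plane coordinate gives a Toda form of~\eqref{ward} is observed
in~\cite{Cal}, after the classification and by comparison with~\cite{Joyce}.
What I add is the direct passage from~\eqref{surf} to~\eqref{joyce}, and the
resulting proof of both theorems. All of these ingredients are derived below.

Throughout, $M$ is a connected oriented $3$-manifold, everything is smooth and
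metrics are positive definite. A Weyl structure is a pair $(g,\omega)$ up to
the changes of gauge $(g,\omega)\mapsto(e^{2s}g,\omega-ds)$. If $\nabla$ is
the Levi-Civita connection of $g$, then
\begin{equation}\label{conn}
D_YZ=\nabla_YZ+\omega(Y)Z+\omega(Z)Y-g(Y,Z)\omega^\sharp,
\end{equation}
and the structure is Einstein-Weyl when
\begin{equation}\label{EW}
\Ric^g-\sym\nabla\omega+\omega\otimes\omega=\Lambda g
\end{equation}
for some function $\Lambda$ (see~\cite{PT}, where the $1$-form is $-2\omega$).
I use three classical local facts: isothermal coordinates exist, the equation
$s_w=b$ in a complex variable $w$ has a smooth solution for each smooth $b$,
and a surface of curvature $-1$ is locally isometric to the hyperbolic plane.

\section{Toda structures and axial symmetries}\label{sym}

\begin{defn} A \emph{Toda structure} on an Einstein-Weyl space is a nowhere
zero vector field $X$ such that, for some function $\sigma$,
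\begin{equation}\label{lin}
DX=\sigma\,\iden+\tfrac12\omega\otimes X.
\end{equation}
Under a change of gauge, $X$ is replaced by $e^{-s/2}X$, which
preserves~\eqref{lin}.
\end{defn}

\begin{prop}\label{dict} In any Toda form, $\partial_z$ is a Toda structure,
and locally every Toda structure arises in this way.
\end{prop}
\begin{proof} Given a nowhere zero $X$, use the unique gauge with $g(X,X)=1$.
If~\eqref{lin} holds, differentiating this identity gives
$\omega=2\sigma X^\flat$. For such an $\omega$, \eqref{conn} reads
$DX=\nabla X+2\sigma\,\iden$. Hence~\eqref{lin} is equivalent to
\[
\omega=2\sigma X^\flat,\qquad \nabla X=-\sigma(\iden-X^\flat\otimes X).
\]
The second equation says that locally $X^\flat=dz$ and
$\cL_X(g-dz^2)=-2\sigma(g-dz^2)$. Both equations hold in~\eqref{toda}, with
$X=\partial_z$ and $u_z=-2\sigma$. Conversely, they give~\eqref{toda} when
isothermal coordinates on one level surface of $z$ are carried along the flow
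of $X$.
\end{proof}

If a combination $\sum\lambda_jX_j$ of one or two pointwise independent
solutions of~\eqref{lin} is again a solution, then the $\lambda_j$ are locally
constant: indeed $\sum d\lambda_j\otimes X_j$ is a multiple of the identity of
rank less than three. In particular, two Toda forms are inequivalent exactly
when their Toda structures are linearly independent over $\R$.

\begin{defn} An \emph{axial symmetry} is a conformal vector field $K$ which
preserves $D$, and is divergence-free ($\tr DK=0$) and twist-free
($K^\flat\wedge dK^\flat=0$).
\end{defn}

Since $\cL_Kg=2\sym DK-2\omega(K)g$, a vector field $K$ is conformal and
divergence-free iff $DK$ is skew. It then preserves $D$ iff
$\cL_K\omega=d(\omega(K))$. Thus $K$ is an axial symmetry iff
\begin{equation}\label{axial}
DK\text{ is skew},\qquad K^\flat\wedge dK^\flat=0,\qquad d\omega(K,\cdot)=0.
\end{equation}
As its flow preserves $D$, such a $K$ is linear in normal coordinates about
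any zero, hence an infinitesimal rotation there. So if $K$ is not identically
zero, it vanishes at most along curves, and the set where $K\neq0$ is dense
and connected.

\begin{prop}\label{cross} If $X_1,X_2$ are linearly independent Toda
structures, then their cross product $K=X_1\times X_2$ is a nonzero axial
symmetry.
\end{prop}
\begin{proof} If $K$ vanished identically, $X_2$ would be a multiple, and
hence a constant multiple, of $X_1$. By~\eqref{conn}, $D_Y-\omega(Y)$ is a
metric connection, so it obeys the Leibniz rule for cross products. Therefore
\[
D_YK=D_YX_1\times X_2+X_1\times D_YX_2-\omega(Y)K=Y\times N,
\]
where $N=\sigma_1X_2-\sigma_2X_1$, and $DK$ is skew. The other conditions
in~\eqref{axial} need only be checked where $K\neq0$. For $Y,Z$ in the plane
$K^\perp$ we have $dK^\flat(Y,Z)=2g(Y\times N,Z)=0$, since $N$ lies in the same
plane. Finally, $d\omega\wedge dz=0$ in~\eqref{toda} and $d\omega$ is gauge
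invariant, so $d\omega\wedge X_j^\flat=0$ for $j=1,2$. Hence $d\omega$ is a
multiple of $X_1^\flat\wedge X_2^\flat$, and $d\omega(K,\cdot)=0$.
\end{proof}

\section{Axial symmetries and the hyperbolic plane}\label{hyp}

Let $K$ be an axial symmetry and, where $K\neq0$, choose the gauge with
$g(K,K)=1$. Evaluating $\cL_Kg=-2\omega(K)g$ on $(K,K)$ gives $\omega(K)=0$, so
$K$ preserves $g$ and $\omega$. Then $dK^\flat(K,\cdot)=\cL_KK^\flat=0$, and
the twist-free condition gives $dK^\flat=0$. Hence, locally,
\begin{equation}\label{prod}
g=h+d\psi^2,\qquad K=\partial_\psi,
\end{equation}
with $h$ and $\omega$ pulled back from the surface of orbits. Conversely, any
Weyl structure of this form has
$DK=\omega\otimes K-K^\flat\otimes\omega^\sharp$ and satisfies~\eqref{axial}.
Note that $DK$ and $\omega$ have the same zeros.

The Ricci tensor of~\eqref{prod} is $\kappa h$, where $\kappa$ is the Gauss
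curvature of $h$. The $d\psi^2$ component of~\eqref{EW} forces $\Lambda=0$,
and so the Einstein-Weyl equation is
\begin{equation}\label{surf}
\sym\nabla\omega-\omega\otimes\omega=\kappa h.
\end{equation}
In a complex coordinate $w$, write $h=e^f|dw|^2$ and
$\omega=a\,dw+\bar a\,d\bar w$. Since $\nabla dw=-f_w\,dw\otimes dw$ and
$\kappa=-2e^{-f}f_{w\bar w}$, the $ww$ and $w\bar w$ components
of~\eqref{surf} are
\begin{align}
a_w&=(f_w+a)\,a,\label{E1}\\
\re\,(f_w+a)_{\bar w}&=|a|^2.\label{E2}
\end{align}
The classification amounts to solving these two equations.

\begin{thm}\label{class} Let $K$ be a nonzero axial symmetry of an
Einstein-Weyl space $M$. Near any point where $K\neq0$ and $DK\neq0$, the
space is given by~\eqref{ward} with $K=\partial_\psi$. Such points are dense,
unless $M$ is flat and $K$ is a translation. Conversely, \eqref{ward} is always
Einstein-Weyl, with axial symmetry $\partial_\psi$.
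\end{thm}
\begin{proof} Where $a\neq0$, equation~\eqref{E1} says that
$f_w+a=(\log a)_w$. Given this, \eqref{E2} is equivalent to Liouville's
equation $(\log|a|)_{w\bar w}=|a|^2$, which means that the metric
\[
|\omega|_h^2\,h=4|a|^2|dw|^2
\]
has curvature $-1$. We may therefore take for $w$ a \emph{half-plane
coordinate}, that is, a holomorphic coordinate $\zeta=\rho+i\eta$ with
$\rho>0$ in which this metric is $|d\zeta|^2/\rho^2$. Any such coordinate will
do. Now $2\rho|a|=1$, so if $\phi$ is a square root of $2\rho ae^f$, then
$e^f=|\phi|^2$ and $a=\phi/(2\rho\bar\phi)$, i.e.,
\begin{equation}\label{phi}
h=|\phi\,d\zeta|^2,\qquad
\omega=\frac1\rho\re\frac{\phi\,d\zeta}{\bar\phi}.
\end{equation}
Only~\eqref{E1} remains. It reads $(\log(ae^{-f}))_\zeta=a$, and
$ae^{-f}=1/(2\rho\bar\phi^2)$, so it becomes
\[
-\frac1{2\rho}-\frac{2\,\partial_\zeta\bar\phi}{\bar\phi}
=\frac{\phi}{2\rho\bar\phi}.
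\]
Clearing denominators and conjugating leaves the \emph{linear} equation
\begin{equation}\label{joyce}
4\rho\,\phi_{\bar\zeta}+\phi+\bar\phi=0.
\end{equation}
If $\phi=P-iQ$, its imaginary and real parts are $P_\eta=Q_\rho$ and
$(\rho P)_\rho+\rho Q_\eta=0$. Thus locally $\phi=V_\rho-iV_\eta$ with
$(\rho V_\rho)_\rho+\rho V_{\eta\eta}=0$, and~\eqref{phi} is
exactly~\eqref{ward}. Conversely, \eqref{ward} satisfies~\eqref{joyce} and
$2\rho|a|=1$, hence~\eqref{E1} and~\eqref{E2}.

Density follows from the usual similarity principle. Solve $s_w=f_w+a$
locally; then $ae^{-s}$ is antiholomorphic by~\eqref{E1}. So in a coordinate
centred at any point, either $a$ vanishes identically near $w=0$, or
\begin{equation}\label{zeros}
\bar a=w^nc
\end{equation}
for an integer $n\geq0$ and a smooth nowhere zero function $c$. Since the set
where $K\neq0$ is connected and dense, either $DK$ vanishes there only on
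locally isolated orbits, or $DK=0$ on $M$. In the latter case $K$ has no
zeros, $\omega=0$, and $\kappa=0$ by~\eqref{surf}, so $M$ is flat and $K$ is a
translation.
\end{proof}

\section{Toda structures from half-plane coordinates}\label{two}

I keep the notation of the last proof, and put
\[
\theta=\phi\,d\zeta=dV+i(V_\rho\,d\eta-V_\eta\,d\rho).
\]
Both $\re\theta$ and $\rho\im\theta$ are closed, the latter by the equation
for $V$.

\begin{prop}\label{hodo} Each half-plane coordinate gives a Toda form, with
\[
dx=\re\theta,\qquad y=\psi,\qquad dz=\rho\im\theta,\qquad e^u=\rho^2.
\]
\end{prop}
\begin{proof} Since $h=|\theta|^2=dx^2+dz^2/\rho^2$, the functions $x,y,z$ are
coordinates and $\rho^2g=e^u(dx^2+dy^2)+dz^2$. From
$\phi\,d\zeta=dx+i\,dz/\rho$ we read off $\zeta_x=1/\phi$ and
$\rho\zeta_z=i\zeta_x$. The latter says that $(e^u)_z=-2\eta_x$ and
$u_x=2\eta_z$, so $u$ solves the Toda equation. By~\eqref{phi}, the $1$-form in
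the gauge $\rho^2g$ is
\[
\omega-\frac{d\rho}\rho
=\frac1\rho\re\Bigl(\frac\theta{\bar\phi}-\frac\theta\phi\Bigr)
=\frac1\rho\re(-2i\eta_x\theta)=\frac{2\eta_x}{\rho^2}\,dz=-u_z\,dz.\qedhere
\]
\end{proof}

To see how this Toda form depends on $\zeta$, note that
\begin{equation}\label{square}
\theta^2=\frac{e^f\,dw}{2\bar a}\cdot\frac{d\zeta}\rho
\end{equation}
for any holomorphic coordinate $w$: the first factor does not depend on the
choice of $w$, and for $w=\zeta$ it is $\rho\phi^2d\zeta$.

\begin{thm}\label{equiv} An Einstein-Weyl space with two linearly independent
Toda structures has a nonzero axial symmetry. Conversely, if $K$ is an axial
symmetry, then every point where $K\neq0$ has a neighbourhood with two
inequivalent Toda forms, and every simply connected domain on which $K$ has no
zeros carries a two dimensional family of Toda structures.
\end{thm}
\begin{proof} The first statement is Proposition~\ref{cross}. For the converse,
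suppose $K\neq0$ at $p$. I shall find two Toda forms near $p$ whose $z$-lines
are orthogonal to $K$, and are orthogonal to each other at $p$. For a
translation of flat space, Cartesian coordinates provide these, with $u=0$.
Otherwise~\eqref{zeros} holds in a coordinate $w$ centred at $p$.

Suppose first that $n=0$, which is always so on Ward's spaces. Choose a
half-plane coordinate with $\zeta(p)=1$. Then $1/\zeta$ is another one, with
the same value and the opposite derivative at $p$. By~\eqref{square}, passing
from $\zeta$ to $1/\zeta$ multiplies $\theta_p$ by $\pm i$. The $z$-lines are
given by $\re\theta=d\psi=0$, so their direction at $p$ turns through a right
angle, as required.

If $n>0$, the same argument works with a branched coordinate, which is
provided by the following standard argument (cf.~\cite{KR}). On a punctured
disc about $w=0$, the metric $4|a|^2|dw|^2$ has a multivalued holomorphic
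developing map $F$ into the Poincar\'e disc, with
\begin{equation}\label{dev}
|F_w|=|a|\,(1-|F|^2).
\end{equation}
Since $a$ is bounded, the sector $0<|w|<\varepsilon$, $|\arg w|\leq2\pi$ of
the universal cover has diameter $O(\varepsilon)$ in this metric. So $F$ has a
limit in the Poincar\'e disc as $w\to0$ in this sector, and the monodromy
fixes this limit. Take the limit to be $0$. The monodromy is then a rotation,
and since $F$ is bounded and tends to $0$, we have $F=w^\mu G(w)$ with
$\mu>0$, $G$ holomorphic at $0$ and $G(0)\neq0$. Comparing~\eqref{dev}
with~\eqref{zeros} gives $\mu=n+1$.

Thus $\zeta=(1+F)/(1-F)$ is holomorphic across $w=0$, where it takes the value
$1$, and it is locally a half-plane coordinate for $w\neq0$. Moreover
$\zeta_w/\bar a$ is smooth and nowhere zero, so~\eqref{square} defines a smooth
nowhere zero $(1,0)$-form $\theta$ on the whole disc. By continuity,
$\re\theta$ and $\rho\im\theta$ are closed there, and the conclusion of
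Proposition~\ref{hodo} still holds. The same is true of $1/\zeta$, and the two
forms $\theta_p$ again differ by a factor $\pm i$.

In every case we obtain Toda structures $X_1,X_2$ framing $K^\perp$ near $p$.
By the remark after Proposition~\ref{dict}, their constant linear combinations
are the only local solutions of~\eqref{lin} orthogonal to $K$. These two
dimensional spaces therefore agree on overlaps, and continue over any simply
connected domain on which $K$ has no zeros.
\end{proof}

Flat space is itself locally of the form~\eqref{ward}: if $V=\log\rho$, then
$\rho^2g$ is the Euclidean metric in cylindrical coordinates and
$\omega=d\rho/\rho$. Hence Theorems~\ref{class} and~\ref{equiv} give the
following.

\begin{cor}\label{main} An Einstein-Weyl space with two inequivalent Toda
forms is, near each point of a dense open set, one of Ward's spaces.
Conversely, each of Ward's spaces has two inequivalent Toda forms near every
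point.
\end{cor}

\section{Examples}\label{ex}

For $V=\log\rho$ we have $\theta=d\zeta/\rho$ and $z=\eta$, so the $z$-lines
are the lines in $\R^3$ parallel to the axis. For the coordinate $1/\zeta$,
formula~\eqref{square} gives $\theta=i|\zeta|\,d\zeta/(\rho\zeta)$, whence
$z=-1/|\zeta|$. The half-turn therefore exchanges the parallel congruence with
the radial one.

For an exceptional orbit, take~\eqref{prod} on $|w|<1$ with
\[
h=\frac{4|dw|^2}{(1-|w|^2)^2},\qquad \omega=d\log\frac{1-|w|^2}{1+|w|^2}.
\]
In the gauge with $\omega=0$ this is the round $3$-sphere, and $K$ is a rotation
fixing a great circle. Here $a=-2\bar w/(1-|w|^4)$, so $n=1$ and $F=w^2$. The
$1$-form in~\eqref{ward} never vanishes, so there are no Ward coordinates with
$K=\partial_\psi$ along the orbit $w=0$. The condition $DK\neq0$ in
Theorem~\ref{class}, which is implicit in the local statement of~\cite{Cal},
is thus necessary, although by Theorem~\ref{equiv} the Toda structures extend
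across this orbit.

\end{document}
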